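\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PicR}{\operatorname{Pic}_{\mathbb{R}}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Neg}{\operatorname{neg}}

\begin{document}

\title[Immaculate line bundles by rounding]{Immaculate line bundles on
smooth toric Deligne-Mumford stacks by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Duncan determined the directions in which line bundles with no
cohomology go to infinity in the Picard group of a smooth proper toric
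Deligne-Mumford stack. We give a simpler proof of their theorem. Each of
its two inclusions follows by rounding a real vector to a lattice point.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$ and a smooth
proper toric Deligne-Mumford stack $X$ over $k$, of dimension $d\ge 1$.
As in \cite{BD}, the stacky fan of $X$ is taken in a free abelian group.
In the terminology of \cite{ABKW}, the \emph{immaculate} line bundles on $X$
are those whose cohomology groups, including $H^0$, are all zero. They form
a subset $\Imm(X)$ of $\Pic(X)$.

\smallskip
Borisov and Hua \cite{BH} introduced finitely many \emph{forbidden cones}
in $\PicR(X)=\Pic(X)\otimes\R$, which control the cohomology of line
bundles. They are indexed by the \emph{tempting} sets $I$ of rays of the
fan, whose definition we recall in Section~\ref{sec:cones}. Write $C_I$ for
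the $I$-th cone moved to the origin, and $C_I^\circ$ for its interior.
Wang \cite{Wang} used these cones to decide when $\Imm(X)$ is infinite for
$d=2$. In arbitrary dimension, Borisov and Duncan obtained the following
answer to a question from \cite{BW}.

\begin{theorem}[{\cite[Theorem 1.1]{BD}}]\label{thm:infinite}
The set $\Imm(X)$ is infinite precisely when some one-dimensional subspace
of $\PicR(X)$ misses $C_I^\circ$ for all tempting $I$.
\end{theorem}

Their main theorem is more precise. Compactify $\PicR(X)$ to the projective
space $\mathbb{P}(\PicR(X)\oplus\R)$ by adding a hyperplane $\Pi$ at
infinity. Let $\Imm^\infty(X)\subseteq\Pi$ consist of the points where the
image of $\Imm(X)$ accumulates. Let $D_I$ be the part of the closure of
$C_I$ that lies in $\Pi$, and let $D_I^\circ$ be its interior as a subset
of $\Pi$.

\begin{theorem}[{\cite[Theorem 1.2]{BD}}]\label{thm:main}
We have
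\[
\Imm^\infty(X)=\Pi\setminus\bigcup_{I\text{ tempting}}D_I^\circ .
\]
\end{theorem}

The only proof we know of is the original one. For the inclusion
$\supseteq$, it compares the forbidden cones with the Thomsen zonotope,
finds a line bundle inside the zonotope, and separates a rational line
through that point from each cone by a hyperplane. Irrational directions
are then reached by a density argument. For the inclusion $\subseteq$, it
follows \cite{Wang} and quotes a theorem on saturations of finitely
generated monoids, related to the Frobenius coin problem.

\smallskip
Our proof uses none of these steps. The main observation is that if the
class of a real divisor with non-integer coefficients lies in no
$C_I^\circ$ with $I$ tempting, then \emph{its round-down is immaculate}.
This gives $\supseteq$ for rational and irrational directions at once.
Rounding in the character lattice gives $\subseteq$. The outside inputs are
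the standard ones: the combinatorial formula for the cohomology of a line
bundle, the finite dimensionality of that cohomology, and Alexander duality.

\smallskip
Rounding is a familiar device in toric geometry. It describes the summands
of Frobenius push-forwards \cite{Thomsen,Bondal} and appears in vanishing
theorems for $\mathbb{Q}$-divisors \cite[Theorem 9.3.5]{CLS}. Closest to
this note, \cite[Lemma 3.2]{BD} rounds a generic representative of the zero
class to find a point of the zonotope. We apply that construction to an
arbitrary class and read off the vanishing directly. Our argument for
$\subseteq$ follows the point of view of Hering, K\"uronya and Payne
\cite{HKP}, who study asymptotic cohomology through lattice points in
dilated polyhedra.

\section{Forbidden Cones and Orthants}\label{sec:cones}

This section fixes notation and restates the right-hand side of
Theorem~\ref{thm:main} in terms of orthants. Nothing in it is new.

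\smallskip
Let $(N,\Sigma,\{v_1,\ldots,v_n\})$ be the stacky fan of $X$ \cite{BCS}.
Thus $N\cong\Z^d$, the fan $\Sigma$ is complete and simplicial, and $v_i$
is a nonzero lattice point on its $i$-th ray. We regard
$M=\operatorname{Hom}(N,\Z)$ as a subgroup of $\Z^n$ via
$m\mapsto(\langle m,v_i\rangle)_i$. Then
\[
\Pic(X)=\Z^n/M,\qquad \PicR(X)=\R^n/M_\R .
\]
Let $p:\R^n\to\PicR(X)$ be the quotient map. We write $\cO(a)$ for the line
bundle given by $a\in\Z^n$, and $\bar\cL$ for the image of a line bundle
$\cL$ in $\PicR(X)$.

\smallskip
For $x\in\R^n$ put $\Neg(x)=\{i\mid x_i<0\}$. Each
$I\subseteq\{1,\ldots,n\}$ determines an open orthant and a closed
polyhedral cone,
\[
Q_I=\{x\in\R^n\mid x_i<0\text{ for }i\in I,\ x_i>0\text{ for }i\notin I\},
\qquad C_I=p(\overline{Q_I}).
\]
View $\Sigma$ as a triangulation of $S^{d-1}$ with vertices $1,\ldots,n$,
and let $\Sigma|_I$ be the full subcomplex on $I$. The set $I$ is
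\emph{tempting} when the reduced homology $\widetilde H_*(\Sigma|_I,k)$ is
nonzero. By the usual convention in degree $-1$, this includes
$I=\emptyset$. For tempting $I$, the \emph{forbidden cone} is
$C_I-\sum_{i\in I}p(e_i)$, where $e_1,\ldots,e_n$ is the standard basis.

\begin{proposition}\label{prop:standard}
\textup{(a)} The complement $I^c$ of a tempting set $I$ is tempting.

\textup{(b)} The total cohomology $H^*(X,\cO(a))$ is a direct sum indexed
by $b\in a+M$, and the summand for $b$ is nonzero exactly when $\Neg(b)$ is
tempting.
\end{proposition}

\begin{proof}
The complement of $\Sigma|_I$ in $S^{d-1}$ deformation retracts onto
$\Sigma|_{I^c}$, so (a) is Alexander duality. The \v{C}ech computation in
\cite[Proposition 4.1]{BH} gives, ignoring the grading,
\[
H^*(X,\cO(a))\cong\bigoplus_{b\in a+M}
\widetilde H_*(\Sigma|_{\Neg(b)^c},k).
\]
Together with (a), this is (b).
\end{proof}

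The map $p$ is open, so $p(Q_I)\subseteq C_I^\circ$. Conversely, if
$y\in C_I^\circ$ and $z\in Q_I$, then $y-\varepsilon p(z)\in C_I$ for small
$\varepsilon>0$, whence
$y\in p(\overline{Q_I}+\varepsilon z)\subseteq p(Q_I)$. Thus
$C_I^\circ=p(Q_I)$, and we set
\[
U:=\bigcup_{I\text{ tempting}}C_I^\circ=\bigcup_{I\text{ tempting}}p(Q_I).
\]
Since $-Q_I=Q_{I^c}$, the open set $U$ is stable under multiplication by
every nonzero real number.

\smallskip
A nonzero $w\in\PicR(X)$ defines a point $[w]=[w:0]$ of $\Pi$. By the
definition of the topology on projective space, a sequence $y_j\in\PicR(X)$
converges to $[w]$ if and only if
\begin{equation}\label{eq:limit}
y_j/t_j\to w\quad\text{for some nonzero reals $t_j$ with }|t_j|\to\infty .
\end{equation}

The next lemma serves only to translate the notation $D_I^\circ$. Its first
step is a known argument; compare \cite[Proposition 2]{HKP} and
\cite[Lemma 3.3]{BD}.

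\begin{lemma}\label{lem:translate}
For $w\ne0$, the point $[w]$ lies in $D_I^\circ$ for some tempting $I$ if
and only if $w\in U$.
\end{lemma}

\begin{proof}
Let $I$ be tempting. If the rational cone $\overline{Q_I}\cap M_\R$ were
nonzero, it would contain some $0\ne m\in M$. For $a\in Q_I\cap\Z^n$, all
$a+jm$ with $j\ge0$ would lie in $Q_I$, and $H^*(X,\cO(a))$ would be
infinite-dimensional by Proposition~\ref{prop:standard}(b). This is
impossible as $X$ is proper. So $x,x'\in\overline{Q_I}$ and $p(x+x')=0$
force $x+x'=0$, and hence $x=x'=0$. That is, $C_I\cap-C_I=\{0\}$.

By \eqref{eq:limit}, the preimage of $D_I$ under $w\mapsto[w]$ is the union
of $C_I\setminus\{0\}$ and its negative. These are disjoint closed subsets
of $\PicR(X)\setminus\{0\}$, so the interior of their union is the union of
their interiors. As $w\mapsto[w]$ is continuous and open, we get
$[w]\in D_I^\circ$ if and only if $w\in C_I^\circ\cup-C_I^\circ$. Now take
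the union over tempting $I$.
\end{proof}

\section{Two Roundings}\label{sec:rounding}

Give $\R^n$ the maximum norm and $\PicR(X)$ the quotient norm
$\|y\|=\min\{\|x\| : p(x)=y\}$. Our first rounding takes place in $\Z^n$
and produces immaculate line bundles.

\begin{proposition}\label{prop:floor}
If $y\in\PicR(X)\setminus U$, then there is an immaculate line bundle $\cL$
with $\|\bar\cL-y\|<1$.
\end{proposition}

\begin{proof}
Since $v_i\neq0$ for all $i$, no coordinate is constant on the affine space
$p^{-1}(y)$. A generic $x\in p^{-1}(y)$ therefore has no integer
coordinate. Round each coordinate down and put
$\cL=\cO(\lfloor x\rfloor)$. Then
$\|\bar\cL-y\|\le\|\lfloor x\rfloor-x\|<1$.

Let $m\in M$. A real number is negative exactly when its floor is, so
\[
I:=\Neg(\lfloor x\rfloor+m)=\Neg(\lfloor x+m\rfloor)=\Neg(x+m).
\]
No coordinate of $x+m$ is zero, so $x+m\in Q_I$ and $y\in p(Q_I)$. As
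$y\notin U$, the set $I$ is not tempting. This holds for every $m$, so
$\cL$ is immaculate by Proposition~\ref{prop:standard}(b).
\end{proof}

The second rounding takes place in $M$. Fix a basis of $M$ and let $\rho$
be the sum of the norms of its elements.

\begin{lemma}\label{lem:lattice}
For every line bundle $\cL$ and every $x\in\R^n$, there is $a\in\Z^n$ with
$\cL\cong\cO(a)$ and $\|a-x\|\le\|\bar\cL-p(x)\|+\rho$.
\end{lemma}

\begin{proof}
Write $\cL\cong\cO(b)$ and choose $u\in M_\R$ with
$\|b+u-x\|=\|\bar\cL-p(x)\|$. Rounding the coordinates of $u$ in the fixed
basis gives $m\in M$ with $\|u-m\|\le\rho$. Take $a=b+m$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:translate}, we must show for $w\ne0$ that
\begin{equation}\label{eq:goal}
[w]\in\Imm^\infty(X)\iff w\notin U .
\end{equation}

Suppose $w\notin U$. Then $jw\notin U$ for $j=1,2,\ldots$, and
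Proposition~\ref{prop:floor} gives immaculate line bundles $\cL_j$ with
$\|\bar\cL_j-jw\|<1$. So $\bar\cL_j/j\to w$, and $[w]\in\Imm^\infty(X)$.

\smallskip
Suppose $w\in U$, say $w=p(x)$ with $x\in Q_I$ and $I$ tempting. Let
$\cL_j$ be any line bundles with $\bar\cL_j\to[w]$, and take $t_j$ as in
\eqref{eq:limit}. Lemma~\ref{lem:lattice}, applied to $\cL_j$ and $t_jx$,
gives $\cL_j\cong\cO(a_j)$ with
\[
\|a_j/t_j-x\|\le\|\bar\cL_j/t_j-w\|+\rho/|t_j|\longrightarrow0 .
\]
For large $j$ we thus have $a_j/t_j\in Q_I$, so $\Neg(a_j)$ is $I$ or
$I^c$. By Proposition~\ref{prop:standard}, both sets are tempting and
$\cL_j$ is not immaculate. Hence $[w]\notin\Imm^\infty(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The map from $\Pic(X)$ to $\PicR(X)$ has finite kernel, and its image is a
lattice. By compactness of projective space, $\Imm(X)$ is infinite exactly
when $\Imm^\infty(X)$ is nonempty. By \eqref{eq:goal}, this means that some
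$w\ne0$ lies outside $U$. The complement of $U$ is closed and stable under
nonzero scalars, so it contains $w$ if and only if it contains $\R w$.
\end{proof}

\begin{remark}
The equivalence \eqref{eq:goal} was proved without
Lemma~\ref{lem:translate}. In particular, Theorem~\ref{thm:infinite} does
not need the strong convexity of the cones $C_I$.
\end{remark}

\begin{remark}
The line bundles built in Proposition~\ref{prop:floor} lie outside every
forbidden cone. Indeed, $x-\lfloor x\rfloor\in(0,1)^n$, and adding such a
vector carries $\overline{Q_I}-\sum_{i\in I}e_i$ into $Q_I$. If $\bar\cL$
were in the $I$-th forbidden cone, we would get $y\in p(Q_I)\subseteq U$.
So we also recover the observation in \cite[Remark 4.3]{BD} that, when
$\Imm(X)$ is infinite, infinitely many of its elements avoid the forbidden
cones.
\end{remark}

\begin{remark}
The standing assumption that $N$ is free, made here and in
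\cite[Remark 2.1]{BD}, is necessary. On $\mathbb{P}^1\times B\mu_2$, the
twist of any $\cO(j)$ by the nontrivial character of $\mu_2$ is immaculate,
although the two cones $C_I^\circ$ with $I$ tempting cover
$\R\setminus\{0\}$.
\end{remark}

\end{document}
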